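\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{thr}{Theorem}[section]
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lmm}[thr]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thr]{Definition}
\newtheorem{rmr}[thr]{Remark}
\newcommand{\bn}{\mathbf n}
\newcommand{\bd}{\mathbf d}
\newcommand{\cL}{\mathbb L}
\newcommand{\cQ}{\mathbb Q}
\newcommand{\cZ}{\mathbb Z}
\newcommand{\lR}{\mathcal R}
\newcommand{\lT}{\mathcal T}
\newcommand{\lF}{\mathcal F}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\lHom}{\mathcal H\mathit{om}}
\newcommand{\lEnd}{\mathcal E\mathit{nd}}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{Hodge numbers of hyperquot schemes on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine all Hodge numbers of the hyperquot schemes of a very stable vector bundle on a curve of genus $g\ge2$, for flags of arbitrary length, ranks, and degrees. They are given by a finite recursion over the partitions of the rank of the bundle. Its inhomogeneous terms are sums over solutions of Bethe equations. The same recursion gives the $E$-polynomials of the spaces of flags of subbundles.
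\end{abstract}
\maketitle

\section{Introduction}
In this paper we compute the Hodge numbers of hyperquot schemes on curves of higher genus. These schemes parametrize flags of subsheaves, with prescribed ranks and degrees, in a vector bundle $V$. They are smooth and projective if $V$ is very stable, in particular if $V$ is general. For complete flags they are the fibers of the map used by Laumon \cite{laumon_eis} to define geometric Eisenstein series. In genus zero their cohomology is computed with the help of a torus action. A very stable bundle in genus $g\ge2$ has only scalar automorphisms, so this method is not available. We will show that the Hodge numbers are determined, for all ranks and degrees, by a finite recursion (see Theorem \ref{main}) together with a formula for the $\chi_y$-genera (see Theorem \ref{bethe}).

The recursion comes from treating the generating series of Hodge polynomials as a rational function of the variable $t$ that records the cohomological degree. The series of all flag types are specializations of one symmetric polynomial, up to explicit factors (Proposition \ref{symmetric}). It follows that the residues of one series are values of the series of other flag types. The main geometric step is to prove that the series has no pole at $t=0$ if the ranks of the successive quotients are increasing (Proposition \ref{bound}). Such a series is determined by its residues and by one value, and the $\chi_y$-genera supply this value.

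Several of the ideas that we use are known. Rationality and functional equations of Eisenstein series are due to Harder \cite{harder} over finite fields and to Kapranov \cite{kapranov} in the motivic setting. The poles of the degenerate series are governed by linked segments, as in \cite{zelevinsky,mw}. We use the ampleness of Picard bundles in the manner of Fulton and Lazarsfeld \cite{fl}, and a dimension estimate that for complete flags on $\mathbb P^1$ is due to Kuznetsov \cite{kuznetsov}. Danilov and Khovanski\u\i\ \cite{dk} combined a vanishing theorem with the $\chi_y$-genus to find the Hodge numbers of hypersurfaces in tori. The shape of our recursion is that of Zamolodchikov's recursion for conformal blocks \cite{zamolodchikov}.

Let us review what was known about the problem. The Betti numbers for the trivial bundle on $\mathbb P^1$ were found by Str\o mme \cite{stromme} for Quot schemes, by Finkelberg and Kuznetsov \cite{fk} for complete flags, and by Chen \cite{chen} in general. For torsion quotients in any genus see \cite{bifet,mr_points}. Monavari and Ricolfi \cite{mr} computed the motives of hyperquot schemes under the assumption that $V$ is a sum of line bundles and the schemes are smooth and unobstructed. Virtual intersection numbers were computed by Marian and Oprea \cite{mo} for Quot schemes and by Ontani, Sinha, and Xu \cite{osx} for hyperquot schemes. Holla \cite{holla} found the number of points of the finite Quot schemes of a general bundle. As far as we know, for a general bundle in genus $g\ge2$ the Betti numbers have not been computed even for complete flags in rank $3$. This case is discussed in Section \ref{sec:examples}.

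\section{Preliminaries}
Throughout the paper $X$ is a smooth projective complex curve of genus $g\ge2$, $J$ is its Jacobian, and $o\in X$ is a point.

\subsection{Compositions}
A composition of $n$ is a tuple $\bn=(n_1,\dots,n_l)$ of positive integers with sum $n$. We call it increasing if $n_1\le\dots\le n_l$. Define
$$r_i=n_1+\dots+n_i,\qquad N=\sum_{i<j}n_in_j,\qquad R=\sum_{i<l}r_i.$$
Let $S_a=\{a-1,a-3,\dots,1-a\}$ for $a\ge1$, and let $S_0=\emptyset$. For $i<j$ we put
$$C_{ij}=\{n_j-n_i+2k\mid 1\le k\le n_i\}=n_j+1+S_{n_i}.$$
Then
\begin{equation}\label{eq:sum c}
\sum_{i<j}\sum_{c\in C_{ij}}c=\sum_{i<j}n_i(n_j+1)=N+R.
\end{equation}
Given $x=(x_1,\dots,x_l)$, we denote by $\iota_\bn(x)$ the $n$-tuple obtained by replacing every $x_i$ with the string $(t^{n_i-1}x_i,t^{n_i-3}x_i,\dots,t^{1-n_i}x_i)$.

\subsection{\texorpdfstring{$E$}{E}-polynomials}
We denote by $[Y]\in\cZ[u,v]$ the $E$-polynomial of a complex variety $Y$ (see \cite{dk}). We will use the variables $s,t$ defined by
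$$u=ts,\qquad v=t/s,\qquad \cL=uv=t^2.$$
The exponent of $t$ is the weight, and $[Y]$ has degree $2\dim Y$ in $t$. If $Y$ is smooth and projective of pure dimension $m$, then
$$[Y]=\sum_{a,b}(-1)^{a+b}h^{a,b}(Y)\,t^{a+b}s^{a-b}$$
and $t^{-m}[Y]$ is invariant under $t\mapsto t^{-1}$. At $t=s$ the polynomial $[Y]$ becomes
$$\chi_{-y}(Y)=\sum_a(-y)^a\chi(Y,\Omega^a_Y),\qquad y=s^2.$$

\subsection{Zeta-functions}
For a locally closed subset $U\subset X$ let $Z_U(z)=\sum_k[S^kU]z^k$. Then
$$Z_X(z)=\frac{(1-uz)^g(1-vz)^g}{(1-z)(1-\cL z)},\qquad Z_{X\setminus o}(z)=(1-z)Z_X(z).$$
We write $\an z=z+z^{-1}$ and define
$$p(z)=(\an z-\an s)^g,\qquad \zeta(z)=z^{1-g}Z_X(z/t)=\frac{p(z)}{\an z-\an t},$$
$$\omega_b(z)=(\an z-\an{t^{b+1}})\,\zeta(t^{-b}z)=p(t^{-b}z)\,\frac{tz-t^{-b}}{t^{1-b}z-1},\qquad b\ge1.$$
We will need two identities:
\begin{gather}
\prod_{k\in S_b}\omega_1(t^kz)=\omega_b(z)\prod_{k\in S_{b-1}}p(t^kz),\label{eq:telescope}\\
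\prod_{k\in S_a}(\an{t^kz}-\an{t^b})=\prod_{k\in S_a}(\an z-\an{t^{b+k}}).\label{eq:shift}
\end{gather}
The first product telescopes. The second identity follows from $S_a=-S_a$ and $\an z-\an w=z^{-1}(1-zw)(1-z/w)$.

\subsection{Formal series}
Let $K=\cQ(s,t)$, $z_i=x_i/x_{i+1}$, and
$$\lR=K[\![z_1,\dots,z_{l-1}]\!][x_1^{\pm1},\dots,x_l^{\pm1}].$$
Rational functions of $x_i/x_j$, $i<j$, are always expanded in powers of $x_i/x_j$. A $z_i$-string of a series is the sum of its terms whose monomials differ from a given monomial by a power of $z_i$. Let $\lR_i\subset\lR$ be the subring of series all of whose $z_i$-strings are finite. It contains the rational functions of $x_j/x_k$, $j<k$, for $(j,k)\ne(i,i+1)$.

\section{Invariants of hyperquot schemes}
\subsection{Hyperquot schemes}
Let $V$ be a vector bundle on $X$ of rank $n$ and degree $e$. Let $\bn$ be a composition of $n$, and let $\bd\in\cZ^l$ have sum $e$. The hyperquot scheme $Q_{\bn,\bd}$ is the projective scheme parametrizing flags of subsheaves
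$$0=F_0\subset F_1\subset\dots\subset F_l=V$$
such that $F_i/F_{i-1}$ has rank $n_i$ and degree $d_i$. Flags of subbundles form an open subscheme $\Fl_{\bn,\bd}$. The expected dimension is
$$m(\bd)=\sum_{i<l}\chi(F_i,F_{i+1}/F_i)=\sum_i(r_i+r_{i-1}-n)d_i+(1-g)N.$$
If we lower $\deg F_i$ by $\beta_i$ for every $i<l$, then $m$ grows by $|\beta|=\sum(n_i+n_{i+1})\beta_i$.

A bundle $V$ is called very stable if there are no nonzero nilpotent maps $V\to V\otimes K_X$. Very stable bundles form a nonempty open subset of the moduli space of stable bundles \cite{laumon_nilp}.

\begin{lmm}\label{smooth}
If $V$ is very stable, then $Q_{\bn,\bd}$ is empty or smooth of pure dimension $m(\bd)$. Its Hodge numbers are the same for all very stable bundles of rank $n$ and degree $e$.
\end{lmm}
\begin{proof}
The tangent and obstruction spaces at a flag are $H^0(\lT)$ and $H^1(\lT)$ (see \cite{mr}), where $\lT$ is the cokernel of the injective map
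$$\bigoplus_{i<l}\lEnd(F_i)\to\bigoplus_{i<l}\lHom(F_i,F_{i+1}).$$
At the generic point of $X$ the natural map $\lEnd(V)\to\lT$ is surjective, and its kernel is the parabolic subalgebra of the flag. Therefore $H^1(\lT)^*=\Hom(\lT,K_X)$ embeds into $\Hom(V,V\otimes K_X)$, and the image consists of nilpotent maps. Hence $H^1(\lT)=0$. This also shows that the relative hyperquot scheme of a family of very stable bundles is smooth over the base. The last statement follows, as the moduli space of stable bundles is irreducible.
\end{proof}

\begin{dfn}
We define the series in $\lR$
\begin{align*}
Z_\bn(x;t)&=\prod_{i<j}(x_i/x_j)^{(1-g)n_i}\sum_\bd t^{-m(\bd)}[Q_{\bn,\bd}]\,x^{-\bd},\\
E_\bn(x;t)&=\sum_\bd[\Fl_{\bn,\bd}]\prod_i\left(t^{n-r_i-r_{i-1}}/x_i\right)^{d_i}.
\end{align*}
\end{dfn}

If $V$ is very stable, then $Z_\bn$ encodes the Hodge numbers of all $Q_{\bn,\bd}$ and is invariant under $t\mapsto t^{-1}$. The series $E_\bn$ is the $E$-polynomial version of an Eisenstein series.

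\subsection{Subsheaves and subbundles}
Let $\bar F_i$ denote the saturation of $F_i$ in $V$. Let $Y\subset\Fl_{\bn,\bd}$ and $U\subset X$ be locally closed. Denote by $Y^U_\beta$ the variety of flags $F$ such that $\bar F\in Y$ and $\bar F_i/F_i$ has length $\beta_i$ and support in $U$ for every $i$. The next lemma is a variant of the computations in \cite{bifet,mr}.

\begin{lmm}\label{local}
We have
$$\sum_\beta t^{-|\beta|}[Y^U_\beta]z^\beta=[Y]\prod_{i<j}\prod_{c\in C_{ij}}Z_U(t^{-c}x_i/x_j).$$
\end{lmm}
\begin{proof}
We choose $F_{l-1},\dots,F_1$ in this order. Given $F_j$, the sheaf $F_{j-1}$ is any subsheaf of $W=F_j\cap\bar F_{j-1}$ with a torsion quotient supported in $U$. After stratifying the base, we refine the filtration $W\cap\bar F_i$ to a complete flag of subbundles $W_h$, $1\le h\le r_{j-1}$. The image of $F_{j-1}\cap W_h$ in $W_h/W_{h-1}$ defines an effective divisor $D_h$ on $U$.

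Given $D_h$ and $F_{j-1}\cap W_{h-1}$, a choice of $F_{j-1}\cap W_h$ is a splitting of an extension of a line bundle by the torsion sheaf $W_{h-1}/(F_{j-1}\cap W_{h-1})$. These splittings form an affine space of dimension $\deg(D_1+\dots+D_{h-1})$. Thus every point of $D_h$ contributes $\cL^{r_{j-1}-h}$. If $r_{i-1}<h\le r_i$, such a point raises each of $\beta_i,\dots,\beta_{j-1}$ by one. Its total contribution is
$$\cL^{r_{j-1}-h}\,t^{-n_i-2(r_{j-1}-r_i)-n_j}\,x_i/x_j=t^{-c}x_i/x_j,\qquad c=n_j-n_i+2(h-r_{i-1}).\qedhere$$
\end{proof}

Taking $U=X$ and using $\sum_{c\in C_{ij}}(1-c)=-n_in_j$, we obtain
\begin{equation}\label{eq:ZE}
Z_\bn=E_\bn\prod_{i<j}\prod_{c\in C_{ij}}\zeta(t^{1-c}x_i/x_j).
\end{equation}

\section{Recursion formula}
In this section $V$ is very stable. The recursion is built from explicit structure factors and from the $\chi_y$-genera. We describe these first.

\subsection{Structure factors}
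For any composition $\bn$ define
\begin{gather*}
D_\bn=\prod_{i<j}\prod_{c\in C_{ij}}(\an{x_i/x_j}-\an{t^c}),\qquad
G_\bn=\prod_{i<j}\prod_{k\in S_{n_i}}\prod_{k'\in S_{n_j-1}}p(t^{k+k'}x_i/x_j),\\
\Gamma_\bn(x;t)=D_\bn G_\bn\prod_i\prod_{1\le a<b\le n_i}\omega_1(t^{2(b-a)}).
\end{gather*}

\begin{dfn}
Let $\bn$ be increasing. A move is a tuple $(i,j,k,\tau)$, where $i<j$, $1\le k\le n_i$, and $\tau$ is an element of the algebraic closure of $\cQ(x)$ satisfying
$$\tau^{n_j-n_i+2k}=x_i/x_j.$$
Its result $(\bn',x')$ is obtained from $(\bn,x)$ by the replacement
$$(n_i,x_i)\mapsto(n_i-k,\tau^{-k}x_i),\qquad (n_j,x_j)\mapsto(n_j+k,\tau^kx_j).$$
We delete the $i$-th pair if $k=n_i$, and reorder the pairs so that $\bn'$ is increasing. The coefficient of the move is
$$\gamma_{ijk}(\tau)=\lim_{t\to\tau}\,(\an t-\an\tau)\,\frac{\Gamma_{\bn'}(x';\tau)}{\Gamma_\bn(x;t)}.$$
\end{dfn}

\subsection{\texorpdfstring{$\chi_y$}{chi-y}-genera}
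Let $I=(I_1\subset\dots\subset I_l=\{1,\dots,n\})$ be a chain of sets with $|I_i|=r_i$. A node is a pair $\mu=(i,\alpha)$ with $\alpha\in I_i$, and $i$ is its level. The $R$ nodes of level $i<l$ are called inner. We attach a variable $a_\mu$ to every node and write $w_\alpha=a_{(l,\alpha)}$.

Let $\varepsilon_{\mu\nu}=1$ if the level of $\nu$ exceeds that of $\mu$ by one, let $\varepsilon_{\mu\nu}=-1$ if $\mu\ne\nu$ are inner nodes of the same level, and let $\varepsilon_{\mu\nu}=0$ otherwise. Define
$$A(z)=\frac{1-yz}{1-z},\qquad \Pi=\prod_{\mu\ne\nu}A(a_\mu/a_\nu)^{\varepsilon_{\mu\nu}},\qquad
B_\mu=\prod_{\nu\ne\mu}\frac{A(a_\mu/a_\nu)^{\varepsilon_{\mu\nu}}}{A(a_\nu/a_\mu)^{\varepsilon_{\nu\mu}}},$$
$$\Delta=\det\left(\frac{\partial\log B_\mu}{\partial\log a_\nu}\right)_{\mu,\nu\text{ inner}},\qquad H=(1-y)^R\Delta/\Pi.$$

\begin{thr}\label{bethe}
For every chain $I$, the Bethe equations
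$$z_iB_{(i,\alpha)}=1,\qquad i<l,\ \alpha\in I_i,$$
have a unique solution $a^I$ in $\cQ(y,w)[\![z]\!]$ such that $a_{(i,\alpha)}$ has constant term $w_\alpha$. We have
$$\sum_\bd\chi_{-y}(Q_{\bn,\bd})\,x^{-\bd}=x_l^{-e}\lim_{w\to(1,\dots,1)}\sum_I B_{(l,1)}(a^I)^{-e}\,H(a^I)^{g-1},$$
where the limit is taken in every coefficient.
\end{thr}

This determines the series $\Phi_\bn(x)=Z_\bn(x;s)$.

\begin{rmr}
Sums of this form appear in physics as twisted indices of gauge theories \cite{ns}. They were interpreted as virtual $\chi_y$-genera in \cite{bfk}. Our proof follows the localization method of \cite{mo,osx}.
\end{rmr}

\subsection{Hodge numbers}
We can now state our main result.

\begin{thr}\label{main}
Let $V$ be very stable. Then $D_\bn Z_\bn$ is a Laurent polynomial in $x,s,t$ for every composition $\bn$, and the following identities of rational functions hold.
\begin{enumerate}
\item If $\sigma$ is a permutation such that $\sigma\bn$ is increasing, then
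\begin{equation}\label{eq:sort}
Z_\bn(x;t)=Z_{\sigma\bn}(\sigma x;t)\prod_{\substack{i<j\\ n_i>n_j}}\ \prod_{k\in S_{n_i-n_j}}\zeta(t^kx_i/x_j).
\end{equation}
\item If $\bn$ is increasing, then
\begin{equation}\label{eq:recursion}
Z_\bn(x;t)=\Phi_\bn(x)+\sum_{(i,j,k,\tau)}\gamma_{ijk}(\tau)\,Z_{\bn'}(x';\tau)
\left(\frac1{\an t-\an\tau}-\frac1{\an s-\an\tau}\right),
\end{equation}
where the sum runs over all moves.
\end{enumerate}
\end{thr}

Every move increases $\sum n_i^2$, so the recursion terminates at $Z_{(n)}=x_1^{-e}$. Therefore Theorems \ref{bethe} and \ref{main} determine the Hodge numbers of all $Q_{\bn,\bd}$. By equation \eqref{eq:ZE} they also determine the $E$-polynomials of all $\Fl_{\bn,\bd}$.

\begin{rmr}\label{rmr:middle}
The term $\Phi_\bn$ does not depend on $t$. Hence, for increasing $\bn$, it is needed only for the middle cohomology of $Q_{\bn,\bd}$. The other Hodge numbers are determined by the flag types $\bn'$.
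\end{rmr}

\section{Properties of the generating series}
This section contains the proofs of Theorems \ref{main} and \ref{bethe}. We first locate the poles of $Z_\bn$ and compute its residues. Then we bound its order at $t=0$. Finally, we compute its value at $t=s$.

\subsection{Poles and residues}
\begin{lmm}\label{rank one}
Assume that $(n_i,n_{i+1})=(1,b)$, and let $\bn^+$ be obtained by merging these two parts. Then $\omega_b(z_i)E_\bn\in\lR_i$, and the substitution $x_i=t^bx^+$, $x_{i+1}=t^{-1}x^+$ sends this series to $\omega_b(t^{b+1})E_{\bn^+}$. If $b=1$, this series is symmetric in $x_i,x_{i+1}$.
\end{lmm}
\begin{proof}
Fix $Y=\Fl_{\bn^+,\bd^+}$, and let $W$ be the merged quotient of a flag in $Y$. It has rank $b+1$ and some degree $f$. Put $w=t^{-b-1}z_i$. The corresponding $z_i$-string of $E_\bn$ is the product of $\sum[\Fl_{\bn,\bd}]w^{-d_i}$ and a monomial. The substitution sends $w$ to $1$, and it sends this monomial to the monomial of $\bd^+$ in $E_{\bn^+}$.

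Let $M_d$ parametrize points of $Y$ together with a line subsheaf $L\subset W$ of degree $d$. Saturating $L$, we get
$$\sum_d[M_d]w^{-d}=Z_X(w)\sum[\Fl_{\bn,\bd}]w^{-d_i}.$$
The scheme $M_d$ is empty for $d\gg0$. For $d\ll0$ it is a projective bundle over $Y\times\Pic^dX$, and
$$[M_d]=[Y][J]\frac{\cL^{\chi(d)}-1}{\cL-1},\qquad \chi(d)=f-(b+1)(d+g-1).$$
Hence $(1-w)(1-\cL^{b+1}w)\sum[M_d]w^{-d}$ is a Laurent polynomial. Moreover, the value of $(1-w)\sum[M_d]w^{-d}$ at $w=1$ is $[Y][J]/(1-\cL)$. This is $[Y]$ times the value of $(1-w)Z_X(w)$. Up to a monomial, $\omega_b(z_i)$ equals $(1-w)(1-\cL^{b+1}w)Z_X(w)$. This proves the first two statements.

For $b=1$ we argue as in \cite{kapranov}. The line bundle $L^*=\det W\otimes L^{-1}\otimes K_X^{-1}$ has degree $d^*=f-d+2-2g$, and $\chi(d^*)=-\chi(d)$. By Serre duality, $\dim\Hom(L,W)-\dim\Hom(L^*,W)=\chi(d)$. Stratifying $Y\times\Pic^dX$ by these dimensions, we obtain
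$$t^{-\chi(d)}[M_d]-t^{-\chi(d^*)}[M_{d^*}]=[Y][J]\frac{t^{\chi(d)}-t^{-\chi(d)}}{\cL-1}.$$
Up to a factor symmetric in $x_i,x_{i+1}$, our string of $\omega_1(z_i)E_\bn$ is
$$(\an{z_i}-\an{t^2})\sum_dt^{-\chi(d)}[M_d]\,z_i^{\chi(d)/2}.$$
It is symmetric because $\an{z_i}-\an{t^2}$ annihilates the sums $\sum_{d\in\cZ}t^{\pm\chi(d)}z_i^{\chi(d)/2}$.
\end{proof}

\begin{prp}\label{symmetric}
There is a symmetric Laurent polynomial $P$ in $n$ variables, with coefficients in $\cZ[s^{\pm1},t^{\pm1}]$, such that for every composition $\bn$
\begin{equation}\label{eq:P}
\Gamma_\bn(x;t)Z_\bn(x;t)=P(\iota_\bn(x)).
\end{equation}
Moreover, $D_\bn Z_\bn$ is a Laurent polynomial in $x,s,t$.
\end{prp}
\begin{proof}
Define $P=E_{(1^n)}\prod_{a<b}\omega_1(x_a/x_b)$. By \eqref{eq:ZE} it equals $D_{(1^n)}Z_{(1^n)}$, so its coefficients lie in $\cZ[s^{\pm1},t^{\pm1}]$. The factors with $(a,b)\ne(i,i+1)$ belong to $\lR_i$ and are permuted by the transposition of $x_i,x_{i+1}$. By Lemma \ref{rank one} the series $P$ is invariant under all these transpositions. The exponent of $x_1$ in $P$ is bounded below, hence so are all exponents. As $P$ is homogeneous, it is a Laurent polynomial.

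We claim that, for any $\bn$ and $\xi=\iota_\bn(x)$,
\begin{equation}\label{eq:EP}
P(\xi)=E_\bn\prod_{a<b}\omega_1(\xi_a/\xi_b).
\end{equation}
Every composition is obtained from $(1^n)$ by merging parts as in Lemma \ref{rank one}. Assume that \eqref{eq:EP} holds for $\bn$ and that $(n_i,n_{i+1})=(1,b)$. By \eqref{eq:telescope} it has the form
\begin{equation}\label{eq:wheel}
P(\xi)=\prod_{k\in S_{b-1}}p(t^kz_i)\cdot\omega_b(z_i)E_\bn\cdot\Theta,
\end{equation}
where $\Theta\in\lR_i$ is the product of the remaining factors. The substitution of Lemma \ref{rank one} is a ring homomorphism on $\lR_i$. Applying it, we get \eqref{eq:EP} for $\bn^+$. This proves the claim. By \eqref{eq:telescope} and \eqref{eq:shift} we have
$$\prod_{a<b}\omega_1(\xi_a/\xi_b)=\Gamma_\bn\prod_{i<j}\prod_{c\in C_{ij}}\zeta(t^{1-c}x_i/x_j),$$
so \eqref{eq:P} follows from \eqref{eq:ZE}.

Now apply \eqref{eq:wheel} to $\bn=(1,b,1,\dots,1)$, string by string. It shows that $P$, with $b$ of its variables specialized to $t^{b-1}x_0,\dots,t^{1-b}x_0$, is divisible by $\prod_{k\in S_{b-1}}p(t^k\xi_1/x_0)$. By symmetry the same holds with any other free variable in place of $\xi_1$, and these divisors are pairwise coprime. Taking $b=n_j$ and specializing the free variables, we see that $P(\iota_\bn(x))$ is divisible in $K[x^{\pm1}]$ by the factor of $G_\bn$ indexed by $(i,j)$. Factors indexed by different pairs are coprime, so $G_\bn$ divides $P(\iota_\bn(x))$. Hence $D_\bn Z_\bn$ has finitely many terms. Its coefficients lie in $\cZ[s^{\pm1},t^{\pm1}]$ by the definition of $Z_\bn$.
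\end{proof}

\subsection{Weights}
Let $V$ be very stable, $Q=Q_{\bn,\bd}$, and $m=m(\bd)$. Let $Q^\circ\subset Q$ be the open set of flags such that all maps of fibers $F_i|_o\to F_{i+1}|_o$ are injective.

\begin{lmm}\label{artin}
If $\bn$ is increasing, then $H^k_c(Q^\circ,\cQ)=0$ for $k<m-N$.
\end{lmm}
\begin{proof}
Let $T_i$ be the Quot scheme of line subsheaves of $\Lambda^{r_i}V$ of degree $d_1+\dots+d_i$. Consider the projective morphism
$$\rho:Q\to T=\prod_{i<l}T_i,\qquad F\mapsto(\det F_i).$$
We claim that it is semismall. Two flags with the same image have the same saturation, and the lengths of their sheaves $\bar F_i/F_i$ agree at every point of $X$. Fix a saturated flag and a point of $X$, and let $Y_\beta$ be the variety of its modifications at this point with a length vector $\beta\ne0$. As $\bn$ is increasing, all $c\in C_{ij}$ satisfy $c\ge2$. Hence Lemma \ref{local} gives $2\dim Y_\beta\le|\beta|-2$. The locus in $Q\times_TQ$ where the modifications occur at $h$ points, with length vectors $\beta^1,\dots,\beta^h$, therefore has dimension at most
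$$\Big(m-\sum_a|\beta^a|\Big)+h+\sum_a(|\beta^a|-2)\le m.$$
Here the first term is the dimension of the space of saturated flags, by Lemma \ref{smooth}. This proves the claim, and so $R\rho_*\cQ[m]$ is perverse.

Let $L_i$ be the universal line subsheaf on $T_i\times X$. The line bundle $L_i^\vee|_{T_i\times o}$ is ample. Indeed, an injection $\Lambda^{r_i}V\subset M^{\oplus a}$, where $M$ is a line bundle of large degree, gives a finite map from $T_i$ to the Quot scheme of line subsheaves of $M^{\oplus a}$. The latter is the projectivization of a sum of Picard bundles, normalized at $o$. Their duals are ample \cite[Ch.~VII, Prop.~2.2]{acgh}, and our line bundle is the pullback of $\mathcal O(1)$.

Let $T_i^\circ\subset T_i$ be the open set where $L_i|_o\to\Lambda^{r_i}V|_o$ is nonzero. The map $T_i^\circ\to\mathbb P(\Lambda^{r_i}V|_o)$ is affine, because the preimage of the complement of a hyperplane is the nonvanishing locus of a section of an ample bundle. We have $Q^\circ=\rho^{-1}(\prod T_i^\circ)$. Hence the evaluation map $\mathrm{ev}$ from $Q^\circ$ to the flag variety of $V|_o$ is the composition of a proper semismall map and an affine map. By Artin's theorem \cite[Cor.~4.1.2]{bbd} the complex $R\,\mathrm{ev}_!\cQ[m]$ lies in perverse degrees $\ge0$. The flag variety has dimension $N$, so this complex has no hypercohomology in degrees $<-N$.
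\end{proof}

\begin{lmm}\label{weights}
If $V$ is very general, then $H^k_c(Q^\circ,\cQ)$ has weights $\ge k-R$ for all $k$ and $\bd$.
\end{lmm}
\begin{proof}
Let $\Sigma=(\Sigma_1,\dots,\Sigma_{l-1})$, where $\Sigma_i\subset\{1,\dots,r_i\}$, and let $|\Sigma|=\sum|\Sigma_i|\le R$. Let $\pi_\Sigma:Q_\Sigma\to Q$ parametrize a point of $Q$ together with, for every $i$, a flag of subspaces of $\ker(F_i|_o\to F_{i+1}|_o)$ whose set of dimensions is $\Sigma_i$. These projective schemes form a cubical diagram with $Q_\emptyset=Q$.

Let us show that they are smooth. Let $\mathfrak Q$ be the stack of chains of injective maps of vector bundles $F_1\to\dots\to F_l$, where $F_l$ also varies. Let $\mathfrak R$ be the stack of chains of arbitrary linear maps between spaces of dimensions $r_1,\dots,r_l$. The obstructions to smoothness of the restriction map $\mathfrak Q\to\mathfrak R$, $F\mapsto F|_o$, lie in $\mathbb H^2$ of the complex
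$$\bigoplus_{i\le l}\lEnd(F_i)(-o)\to\bigoplus_{i<l}\lHom(F_i,F_{i+1})(-o)$$
placed in degrees $0,1$. Its differential is generically surjective, so $\mathbb H^2=0$. The stack $\mathfrak R_\Sigma$ of chains with flags in the kernels is smooth, being a quotient of a vector bundle over a product of flag varieties. Therefore $\mathfrak Q\times_{\mathfrak R}\mathfrak R_\Sigma$ is smooth. Its fiber over $F_l=V$ is $Q_\Sigma$. There are countably many pairs $(\bd,\Sigma)$, so by generic smoothness all $Q_\Sigma$ are smooth for very general $V$.

Consider the total complex of the cubical diagram $R\pi_{\Sigma*}\cQ$. Over $Q^\circ$ only $\Sigma=\emptyset$ contributes. Over any other point the $i$-th kernel has dimension $a\ge1$ for some $i$. Adding $a$ to $\Sigma_i$ does not change the fiber of $\pi_\Sigma$ over this point, so the stalk of the total complex is acyclic. Thus the total complex is the extension by zero of $\cQ_{Q^\circ}$. We obtain a spectral sequence of mixed Hodge structures (see \cite[Ch.~5]{ps})
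$$E_1^{a,b}=\bigoplus_{|\Sigma|=a}H^b(Q_\Sigma,\cQ)\Rightarrow H^{a+b}_c(Q^\circ,\cQ).$$
The term $E_1^{a,b}$ is pure of weight $b$ and vanishes for $a>R$.
\end{proof}

\begin{prp}\label{bound}
If $V$ is very stable and $\bn$ is increasing, then all exponents of $t$ in $D_\bn Z_\bn$ are at least $-N-R$.
\end{prp}
\begin{proof}
By Lemma \ref{smooth} we can assume that $V$ is very general. By Lemmas \ref{artin} and \ref{weights}, all exponents of $t$ in $t^{-m}[Q^\circ]$ are at least $-N-R$. Comparing Lemma \ref{local} for $U=X$ and $U=X\setminus o$, we get
$$\sum_\bd t^{-m(\bd)}[Q^\circ_{\bn,\bd}]x^{-\bd}=\prod_{i<j}\prod_{c\in C_{ij}}(1-t^{-c}x_i/x_j)\sum_\bd t^{-m(\bd)}[Q_{\bn,\bd}]x^{-\bd}.$$
To obtain $D_\bn Z_\bn$ we multiply this series by a monomial in $x$ and by the factors $1-t^cx_i/x_j$, in which $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first statement is a part of Proposition \ref{symmetric}. As $P$ is symmetric, the product $\Gamma_\bn Z_\bn$ does not change when the pairs $(n_i,x_i)$ are permuted. The factor of $D_\bn G_\bn$ attached to two parts $(a,b)$ is a function of $z=x_i/x_j$, invariant under $z\mapsto z^{-1}$. For $a>b$ we have equalities of multisets
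$$S_b+S_{a-1}=(S_a+S_{b-1})\sqcup S_{a-b},\qquad b+1+S_a=(a+1+S_b)\sqcup(1+S_{a-b}).$$
By \eqref{eq:shift}, the factor of $(b,a)$ divided by the factor of $(a,b)$ is therefore $\prod_{k\in S_{a-b}}\zeta(t^kz)$. This proves \eqref{eq:sort}.

Let $\bn$ be increasing. Both $D_\bn$ and $D_\bn Z_\bn$ are invariant under $t\mapsto t^{-1}$, so they are polynomials in $\an t$. The first has degree $N+R$ by \eqref{eq:sum c}, and the second has degree at most $N+R$ by Proposition \ref{bound}. The roots of $D_\bn$ are the elements $\an\tau$, one for every move. They are distinct because the $x_i$ are independent variables. Hence
$$Z_\bn(x;t)=\Psi(x)+\sum_{(i,j,k,\tau)}\frac{\varrho_{ijk}(\tau)}{\an t-\an\tau},$$
where $\Psi$ and the residues $\varrho_{ijk}(\tau)$ do not depend on $t$. Setting $t=s$, we express $\Psi$ through $\Phi_\bn$ and the residues.

It remains to compute the residues. Fix a move, write $(a,b)=(n_i,n_j)$, and put $t=\tau$. The $i$-th and the $j$-th strings of $\iota_\bn(x)$ consist of the elements $\tau^hx_j$, where $h$ runs with step $2$ through the segments
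$$[b-2a+2k+1,\ b+2k-1],\qquad [1-b,\ b-1].$$
The two strings that replace them in $\iota_{\bn'}(x')$ correspond to the segments
$$[b-2a+2k+1,\ b-1],\qquad [1-b,\ b+2k-1].$$
These are the intersection and the union of the previous ones. Thus $\iota_{\bn'}(x')$ is a permutation of $\iota_\bn(x)$, and by \eqref{eq:P}
$$P(\iota_\bn(x))|_{t=\tau}=\Gamma_{\bn'}(x';\tau)Z_{\bn'}(x';\tau).$$
The value $Z_{\bn'}(x';\tau)$ is defined, as $D_{\bn'}(x';\tau)\ne0$. Indeed, the ratio of the two new variables is $\tau^{b-a}$, while the exponents $c$ of this pair exceed $b-a$, and every other ratio involves a variable independent of $\tau$. The factor $\Gamma_\bn/D_\bn$ is regular and nonzero at $t=\tau$, because $s$ is independent of $x$ and $\tau$ is not a root of unity. Therefore $\varrho_{ijk}(\tau)=\gamma_{ijk}(\tau)Z_{\bn'}(x';\tau)$.
\end{proof}

\subsection{Localization}
\begin{proof}[Proof of Theorem \ref{bethe}]
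For any bundle $V$ the scheme $Q=Q_{\bn,\bd}$ has a perfect obstruction theory with virtual tangent bundle $R\pi_*\lT$, where $\pi:Q\times X\to Q$ is the projection \cite{mr}. Let $\mathsf X$ be the multiplicative class of the series $\eta A(e^{-\eta})$, whose constant term is $1-y$. The obstruction theory exists in families, so the integral of $\mathsf X(R\pi_*\lT)$ over $[Q]^{\mathrm{vir}}$ is invariant under deformations of $V$ \cite{fg}. For very stable $V$ it equals $\chi_{-y}(Q)$. The stack of bundles of rank $n$ and degree $e$ is connected. We can therefore take $V=\bigoplus L_\alpha$, where $\deg L_1=e$ and the other line bundles have degree $0$. We apply virtual localization \cite{gp} to the torus acting on $L_\alpha$ with character $w_\alpha$.

A fixed flag has the form $F_i=\bigoplus_{\alpha\in I_i}F_{(i,\alpha)}$ for some chain $I$, where $F_{(l,\alpha)}=L_\alpha$. For an inner node $\mu=(i,\alpha)$ let $\mu^+=(i+1,\alpha)$. Then $F_\mu=F_{\mu^+}(-D_\mu)$ for an effective divisor $D_\mu$ of some degree $k_\mu$. So the fixed components are the products $Y=\prod S^{k_\mu}X$. Let $\lF_\mu$ be the universal line bundles, let $f_\mu$ be their degrees, and let $a_\mu$ be the equivariant Chern character of $\lF_\mu|_{Y\times o}$. We have $a_\mu/a_{\mu^+}=e^{-\eta_\mu}$, where $\eta_\mu$ is the class of the divisor $o+S^{k_\mu-1}X$. In the $K$-theory of $Y$,
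$$R\pi_*\lT=\sum_{\mu\ne\nu}\varepsilon_{\mu\nu}R\pi_*(\lF_\mu^\vee\otimes\lF_\nu)+R(g-1)\,\mathcal O.$$
The terms with $\nu=\mu^+$ and the last term add up to the tangent bundle of $Y$. The other terms have nonzero weights.

We use the following standard formulas (see \cite[Ch.~VIII]{acgh} and \cite{mo}). Let $\theta_{\mu\nu}$ be the pullback of the theta class under the map $Y\to\Pic X$ defined by $\lF_\mu^\vee\otimes\lF_\nu$. It comes from $J^R$ under the Abel--Jacobi map. Then
$$\ch R\pi_*(\lF_\mu^\vee\otimes\lF_\nu)=(f_\nu-f_\mu+1-g-\theta_{\mu\nu})\,a_\nu/a_\mu.$$
For a series $\phi$ in $\eta$ with coefficients in $H^*(J^R)$, Poincar\'e's formula gives
$$\int_Y\phi=\Res_{\eta=0}\int_{J^R}\phi\prod_{\mu\text{ inner}}\eta_\mu^{g-1-k_\mu}\exp(\theta_{\mu\mu^+}/\eta_\mu)\,d\eta.$$
For a term of nonzero weight, the quotient of the class $\mathsf X$ by the Euler class is
$$A(z)^{f_\nu-f_\mu+1-g}\exp\left(\theta_{\mu\nu}\,zA'(z)/A(z)\right),\qquad z=a_\mu/a_\nu.$$
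For $\nu=\mu^+$ we get the same expression by multiplying $\mathsf X$ by the factor in Poincar\'e's formula. The total exponent is a quadratic form on $J^R$ with matrix $(\partial\log B_\mu/\partial\log a_\nu)$, so its exponential has integral $\Delta^g$. Hence the contribution of $Y$ is
$$\Res_{\eta=0}\ \Delta\,H^{g-1}\prod_\mu B_\mu^{-f_\mu}\,d\eta.$$

We multiply it by $x^{-\bd}=x_l^{-e}\prod z_i^{-f_{(i,\alpha)}}$, where $z_l=1$, and sum over all $k_\mu\ge0$. Define $K_{(j,\alpha)}=\prod z_iB_{(i,\alpha)}$, where the product is over $i\le j$ such that $\alpha\in I_i$. Then
$$\prod_{\mu=(i,\alpha)}(z_iB_\mu)^{-f_\mu}=K_{(l,1)}^{-e}\prod_{\mu\text{ inner}}K_\mu^{k_\mu}.$$
The factors $A(a_\mu/a_{\mu^+})$ telescope. Therefore $K_{(l,1)}$, and $\kappa_\mu=\eta_\mu K_\mu$ for inner $\mu$, are products of a monomial in $z$ and an invertible power series in $\eta$. The monomial in $\kappa_\mu$ has positive degree. The Bethe equations are equivalent to $\eta_\mu=\kappa_\mu(\eta)$, and this system has a unique solution without constant terms. The changes of variables from $\log B$ to $\log K$ and from $\log a$ to $-\eta$ are unitriangular, so
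\begin{equation}\label{eq:jac}
\Delta\prod\eta_\mu=\det\left(\delta_{\mu\nu}-\eta_\mu\,\partial\log\kappa_\mu/\partial\eta_\nu\right).
\end{equation}
As $\Pi\prod\eta_\mu$ is invertible, $\phi=K_{(l,1)}^{-e}H^{g-1}\Delta\prod\eta_\mu$ is a power series in $\eta$. The Lagrange--Good formula \cite{good} says that
$$\sum_{k}\Res_{\eta=0}\ \phi\prod_\mu\frac{\kappa_\mu^{k_\mu}}{\eta_\mu^{k_\mu+1}}\,d\eta
=\left.\frac{\phi}{\det(\delta_{\mu\nu}-\partial\kappa_\mu/\partial\eta_\nu)}\right|_{\eta=\kappa(\eta)}.$$
At the solution the denominator equals \eqref{eq:jac}, and $K_{(l,1)}=B_{(l,1)}$. So the chain $I$ contributes $x_l^{-e}B_{(l,1)}^{-e}H^{g-1}$. The coefficients of the sum over all chains are equivariant integrals over projective schemes. They are regular at $w=(1,\dots,1)$ and specialize there to the required numbers.
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{\texorpdfstring{$\bn=(1,n-1)$}{n=(1,n-1)}}
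There is one inner node. For $w=(1,\dots,1)$ and $\xi=A(a)^{-1}$ the Bethe equation is $\xi^n=z_1$, and we have $B_{(2,1)}=\xi$ and $H=n\xi^{n-1}(1-\xi)(1-y\xi)$. The moves satisfy $\tau^n=x_1/x_2$ and have coefficients $-p(\tau)/n$. We obtain
\begin{equation}\label{eq:line}
Z_{(1,n-1)}=\frac1n\sum_{\tau^n=x_1/x_2}(\tau x_2)^{-e}\left(\zeta(\tau)+(n^g-1)(\an\tau-\an s)^{g-1}\right).
\end{equation}
For $m=0$ this gives the known number $n^g$ of maximal line subbundles (see \cite{holla}).

\subsection{\texorpdfstring{$\bn=(1,1,1)$}{n=(1,1,1)}}
For $i<j$ let $h$ be the remaining index, and put $\xi=x_h/(\tau x_j)$. The recursion reads
\begin{multline*}
Z_{(1,1,1)}=\Phi_{(1,1,1)}+\sum_{i<j}\ \sum_{\tau^2=x_i/x_j}\frac{p(\tau)p(\xi)}{2(\an\xi-\an\tau)}\\
\times Z_{(1,2)}(x_h,\tau x_j;\tau)\left(\frac1{\an\tau-\an t}-\frac1{\an\tau-\an s}\right).
\end{multline*}
By Remark \ref{rmr:middle}, this formula and \eqref{eq:line} give in closed form all Hodge numbers outside the middle degree, for every $g$ and $\bd$.

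For example, let $g=2$ and $\bd=(-2,0,2)$. Then $Q=Q_{\bn,\bd}$ has dimension $5$. With $T=\an t$ and $S=\an s$ we find
$$t^{-5}[Q]=T^5-4ST^4+(6S^2+2)T^3-(4S^3+26S)T^2+(S^4+82S^2+3)T$$
up to a term independent of $t$. Hence $Q$ is connected and
\begin{gather*}
h^{1,0}=4,\qquad (h^{2,0},h^{1,1})=(6,19),\qquad (h^{3,0},h^{2,1})=(4,54),\\
(h^{4,0},h^{3,1},h^{2,2})=(1,104,225).
\end{gather*}
The Betti numbers $b_0,\dots,b_4$ are $1,8,31,116,435$.

\end{document}
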